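# A short proof of the comparison estimate for Maslov indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javaloyes and Piccione showed that the Maslov indices of a continuous Lagrangian path relative to two Lagrangians $L_0,L_1$ differ by at most $n-\dim(L_0\cap L_1)$. We give a short proof, valid for arbitrary endpoints. Up to a common additive constant, the two indices are the coindices of a single quadratic form restricted to $L_0$ and to $L_1$, and the estimate follows by counting dimensions.

## 1. Introduction

Along a semi-Riemannian geodesic, conjugate and focal points may accumulate, and the index form generally has infinite index. Comparison theorems are therefore stated in terms of the Maslov index. They rest on the inequality
$$
\big|\mu_{L_0}(\ell)-\mu_{L_1}(\ell)\big|\le n-\dim(L_0\cap L_1), \tag{1.1}
$$
due to Javaloyes and Piccione [9, Proposition 3.3]. Here $\ell$ is any continuous path of Lagrangians in a symplectic space of dimension $2n$, and $L_0,L_1$ are any two Lagrangians.

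Its ancestors are Arnol'd's alternation theorem [2] and a result of Lytchak [10], who treated Riemannian Jacobi equations by induction on the dimension. The proof in [9] moves the path into a generic chart, computes a transition map between two charts, and applies a perturbation inequality for the coindex of a sum of forms. A later proof [3], which also gives refinements, uses the identity of Zhou, Wu and Zhu [12] expressing $\mu_{L_0}-\mu_{L_1}$ through Duistermaat's triple index [6]. The theory of that index has been streamlined in [4, 5], and related separation theorems are proved in [7] with the comparative index.

The proof given here uses no transition map, no perturbation inequality, no general position argument and no triple index. We choose the chart so that the initial point of the path contributes nothing to either index. What remains is one quadratic form, restricted to two subspaces that share $L_0\cap L_1$. The only global input is Arnol'd's classical observation [1] that the index of a loop does not depend on the reference Lagrangian. This also underlies the proof in [9], and we include its short proof.

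The closest precedent for our choice of chart is the $\epsilon$-Robin map of Berkolaiko, Cox, Latushkin and Sukhtaiev [4, 5]. In particular, the semidefiniteness in Lemma 3.1 appears in matrix form in [5, §2.1], where it serves to bound the triple index. Closing up a path inside a chart goes back to [1, 6], and restricting a form to a subspace is the usual way to compare Morse indices. The contribution of this note is to apply that choice of chart directly to the definition of the Maslov index, so that the intermediate theory is not needed.

Section 2 fixes the definitions. Section 3 proves (1.1) and its companion estimates, Section 4 recalls the geometric consequence, and Section 5 discusses equality.

## 2. Preliminaries

### 2.1. The Lagrangian Grassmannian

Let $(V,\omega)$ be a real symplectic space of dimension $2n$, and let $\Lambda$ be its Lagrangian Grassmannian. For $M\in\Lambda$, write $\Lambda^0(M)$ for the set of Lagrangians transverse to $M$.

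Given $L\in\Lambda^0(M)$, each $Z\in\Lambda^0(M)$ is the graph of a linear map $T:L\to M$. The standard chart $\varphi_{L,M}(Z)=\omega(T\cdot,\cdot)$ identifies $\Lambda^0(M)$ with the vector space of symmetric bilinear forms on $L$. In particular, $\Lambda^0(M)$ is path connected.

With $M$ fixed, each $Z\in\Lambda^0(M)$ also defines a quadratic form on the whole space $V=Z\oplus M$:
$$
q_Z(z+m)=\omega(z,m),\qquad z\in Z,\ m\in M.
$$
A vector $v\in L$ decomposes as $(v+Tv)-Tv$, so $q_Z(v)=\omega(Tv,v)$. Thus $\varphi_{L,M}(Z)$, viewed as a quadratic form, is the restriction $q_Z|_L$.

### 2.2. Maslov index

The *coindex* $n_+(q)$ of a quadratic form $q$ is the largest dimension of a subspace on which $q$ is positive definite. We use the same Maslov index as [9] (see also [8]). For $L\in\Lambda$, it is the integer valued function $\mu_L$ on continuous paths $\ell:[a,b]\to\Lambda$ determined by three rules:

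- **(a)** homotopies with fixed endpoints preserve $\mu_L$;
- **(b)** $\mu_L$ adds under concatenation;
- **(c)** if $L$ and all the $\ell(t)$ lie in $\Lambda^0(M)$, then
$$
\mu_L(\ell)=n_+\big(q_{\ell(b)}|_L\big)-n_+\big(q_{\ell(a)}|_L\big).
$$

By (a) and (b), reversing a path changes the sign of its index.

**Lemma 2.1** (Arnol'd). *If $\ell$ is a loop, then $\mu_{L_0}(\ell)=\mu_{L_1}(\ell)$ for all $L_0,L_1\in\Lambda$.*

*Proof.* The symplectic group is connected and acts transitively on $\Lambda$, so it contains a path $\psi_s$ with $\psi_0=\mathrm{id}$ and $\psi_1L_1=L_0$. The rules (a)–(c) are symplectically invariant, hence $\mu_{L_1}(\ell)=\mu_{L_0}(\psi_1\ell)$. Put $\sigma(s)=\psi_s\ell(a)$. The map $(s,t)\mapsto\psi_s\ell(t)$ shows that $\psi_1\ell$ is homotopic, with fixed endpoints, to the concatenation $\sigma^{-1}\cdot\ell\cdot\sigma$. The indices of $\sigma^{-1}$ and $\sigma$ cancel, so $\mu_{L_0}(\psi_1\ell)=\mu_{L_0}(\ell)$. ∎

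## 3. The estimate on the difference of Maslov indices

The chart is obtained by slightly tilting the initial point of the path.

**Lemma 3.1.** *Given $X\in\Lambda$ and finitely many Lagrangians, there is a Lagrangian $M$, transverse to $X$ and to each of them, such that $q_X\le0$ on each of them.*

*Proof.* Take coordinates in which $X=\mathbb R^n\times\{0\}$ and $\omega\big((x,y),(x',y')\big)=x\cdot y'-y\cdot x'$. For $r\in\mathbb R$, the Lagrangian $M=\{(ry,y):y\in\mathbb R^n\}$ is transverse to $X$. The decomposition $(x,y)=(x-ry,0)+(ry,y)$ gives
$$
q_X(x,y)=x\cdot y-r|y|^2 .
$$
Let $L$ be one of the given Lagrangians. If $(x,y)$ and $(x',y)$ lie in $L$, then $x\cdot y=x'\cdot y$, because $L$ is isotropic. So on $L$ the quadratic form $x\cdot y$ depends only on $y$, and is therefore at most $C|y|^2$ for some constant $C$. Take $r$ larger than these finitely many constants. Then on each $L$ we have $q_X\le0$, with equality only when $y=0$. Since $q_X$ vanishes on $M$, a vector $(ry,y)\in L\cap M$ must have $y=0$. Hence $L\cap M=\{0\}$. ∎

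**Proposition 3.2.** *For every continuous path $\ell:[a,b]\to\Lambda$ and all $L_0,L_1\in\Lambda$,*
$$
\big|\mu_{L_0}(\ell)-\mu_{L_1}(\ell)\big|\le n-\dim(L_0\cap L_1).
$$

*Proof.* Set $X=\ell(a)$ and $Y=\ell(b)$, and apply Lemma 3.1 to $X$ and the three Lagrangians $L_0,L_1,Y$. Join $X$ to $Y$ by a path $c$ in $\Lambda^0(M)$. Since $q_X\le0$ on $L_i$, rule (c) gives $\mu_{L_i}(c)=n_+(q_Y|_{L_i})$ for $i=0,1$. Lemma 2.1, applied to the loop $\ell\cdot c^{-1}$, yields
$$
\mu_{L_0}(\ell)-\mu_{L_1}(\ell)=n_+(q_Y|_{L_0})-n_+(q_Y|_{L_1}). \tag{3.1}
$$
If $q_Y$ is positive definite on a subspace $W\subset L_0$, then it is positive definite on $W\cap L_1$, whose codimension in $W$ is at most $n-\dim(L_0\cap L_1)$. So the right side of (3.1) is at most $n-\dim(L_0\cap L_1)$. Exchanging $L_0$ and $L_1$ completes the proof. ∎

Formula (3.1) also gives the second estimate of [9, Corollary 3.4].

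**Corollary 3.3.** *Under the same assumptions,*
$$
\big|\mu_{L_0}(\ell)-\mu_{L_1}(\ell)\big|\le n-\dim\big(\ell(a)\cap\ell(b)\big).
$$

*Proof.* The forms $q_X$ and $q_Y$ agree on $E=(X\cap Y)\oplus M$, which has codimension $d=n-\dim(X\cap Y)$ in $V$. Since $q_X\le0$ on $L_i$, a subspace of $L_i$ on which $q_Y$ is positive definite meets $E$ only in $0$. Both coindices in (3.1) therefore lie between $0$ and $d$. ∎

Both estimates pass to the other usual endpoint conventions. Let $\mu_L^-$ be the index associated with $-\omega$. The form $q_Z|_L$ has kernel $Z\cap L$ and changes sign with $\omega$, so (b) and (c) give
$$
\mu_L^-(\ell)=-\mu_L(\ell)+\dim\big(\ell(a)\cap L\big)-\dim\big(\ell(b)\cap L\big).
$$
Proposition 3.2 and Corollary 3.3, applied to $\mu^-$, are the two remaining inequalities of [9, §3]. By the triangle inequality, the same bounds hold for $\frac12(\mu_L-\mu_L^-)$, which is the index of Robbin and Salamon [11].

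## 4. Comparison of conjugate and focal points

We recall from [9] how the estimate is used. Let $\gamma:[a,b]\to N$ be a geodesic in an $n$-dimensional semi-Riemannian manifold $(N,g)$. Let $V$ be the space of Jacobi fields along $\gamma$, with the symplectic form $\omega(J_1,J_2)=g(J_1',J_2)-g(J_1,J_2')$. Set $\ell(t)=\{J\in V:J(t)=0\}$ and $L_0=\ell(a)$.

Let $\mathcal P$ be a nondegenerate submanifold through $\gamma(a)$, orthogonal to $\dot\gamma(a)$. Write $P=T_{\gamma(a)}\mathcal P$, and let $S:P\to P$ be its shape operator in the direction $\dot\gamma(a)$. The $\mathcal P$-Jacobi fields form the Lagrangian
$$
L_{\mathcal P}=\{J\in V: J(a)\in P,\ J'(a)+SJ(a)\in P^\perp\}.
$$
An instant $t>a$ is conjugate if $\ell(t)\cap L_0\neq\{0\}$, and $\mathcal P$-focal if $\ell(t)\cap L_{\mathcal P}\neq\{0\}$.

**Corollary 4.1** ([9]). *For every interval $I=[\alpha,\beta]\subset[a,b]$,*
$$
\big|\mu_{L_0}(\ell|_I)-\mu_{L_{\mathcal P}}(\ell|_I)\big|\le\dim\mathcal P .
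$$

*Proof.* The map $J\mapsto J'(a)$ identifies $L_0\cap L_{\mathcal P}$ with $P^\perp$, which has dimension $n-\dim\mathcal P$. Apply Proposition 3.2. ∎

A path that stays transverse to $L$ has $\mu_L=0$. Hence, if $\alpha>a$ and $|\mu_{L_0}(\ell|_I)|>\dim\mathcal P$, the interval $I$ contains a $\mathcal P$-focal instant. Likewise, if $\alpha>a$ and $|\mu_{L_{\mathcal P}}(\ell|_I)|>\dim\mathcal P$, it contains a conjugate instant.

## 5. Final remarks

Every path from $L_0$ to $L_1$ gives equality in (1.1). Indeed, in that case $X=L_0$ and $Y=L_1$, so the last term of (3.1) vanishes. Write $u\in X$ as $z+m$, with $z\in Y$ and $m\in M$. The map $u\mapsto z$ is an isomorphism from $X$ to $Y$, and $q_Y(u)=-q_X(z)$. By the proof of Lemma 3.1, $q_X$ is negative on $Y\setminus X$ and zero on $X\cap Y$. Hence $n_+(q_Y|_X)=n-\dim(X\cap Y)$.

In the arXiv version of [9], the estimate of Corollary 3.3 is derived from the antisymmetry of $\mu_{L_0}(\ell)-\mu_{L_1}(\ell)$ under exchange of the pairs $(L_0,L_1)$ and $(\ell(a),\ell(b))$. With convention (c), that antisymmetry needs endpoint corrections, since it would otherwise force the difference just computed to vanish. The proof above does not use it, and shows that the estimate holds as stated.
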